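# Følner tilings at a single scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elek and Timár proved that a bounded degree graph is strongly almost finite if and only if it is Følner and has Property A. We prove a tiling theorem that works at one scale. Its hypothesis is necessary, it needs neither Property A nor a degree bound, and it loses only absolute constants. On amenable Borel or clopen graphs, making the tiling Borel or clopen again costs only absolute constants. We deduce a quantitative form of the Elek–Timár theorem, with bounds that are optimal up to constants for amenable groups. For graphs of subexponential growth we obtain connected tiles. We also answer a question of Elek and Timár in the negative.

## 1. Introduction

Graphs are locally finite and may have loops and parallel edges. The vertex set of $G$ is $X$, and distances and diameters are measured in $G$. We write $B_r(L)$ for the $r$-neighbourhood of $L$, and $e(A,B)$ for the number of edges between disjoint sets $A$ and $B$. The set of edges leaving $F$ is $\partial F$. For a function $f$, put $f(L)=\sum_{v\in L}f(v)$. Throughout, $r\ge1$ is an integer.

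A nonempty finite set $F$ is *$\varepsilon$-Følner* if $|\partial F|\le\varepsilon|F|$. An *$(\varepsilon,r)$-tiling* is a partition of $X$ into $\varepsilon$-Følner sets of diameter at most $r$. The paper [ET1] uses the vertex boundary, which differs from ours by a factor of at most the maximal degree.

The graph is *almost finite* if for every $\varepsilon>0$ it has an $(\varepsilon,r)$-tiling for some $r$. It is *strongly almost finite* if the tiling can be chosen at random so that each vertex is on the boundary of its tile with probability at most $\varepsilon$. We use two parameters.

- $\rho(\varepsilon)$ is the least positive integer such that every ball of this radius contains an $\varepsilon$-Følner set. The graph is *Følner* if $\rho$ is always finite.
- $a(\delta)$ is the least positive integer such that every component has a random partition, into sets of at most this diameter, that cuts each edge with probability at most $\delta$. In bounded degree, $a$ is always finite exactly when $G$ has Property A [ET1, Theorem 1].

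We treat three settings together. A *definable graph* is a bounded degree graph of one of the following kinds.

1. A countable graph. Here every set is definable.
2. A Borel graph. Here definable means Borel.
3. The Schreier graph of a continuous action of a finitely generated group on a compact metrizable zero-dimensional space, with all fixed point sets clopen. Here definable means clopen.

We call a definable graph *amenable* if for every $\delta>0$ there are definable probability measures $p_x$, supported within a uniformly bounded distance of $x$, with $\|p_x-p_y\|_1\le\delta$ for adjacent $x,y$. In the three settings this means Property A, uniform Borel amenability and topological amenability, respectively.

### Known results

Downarowicz, Huczek and Zhang [DHZ] proved that Cayley graphs of amenable groups are almost finite. A measurable version is in [CJK]. The main theorem of [ET1] says that a bounded degree graph is strongly almost finite if and only if it is Følner and has Property A.

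Grebík, Marks, Rozhoň and Shinko [GMRS] obtained Borel tilings under subexponential growth. Glasner and Liu [GL] proved dynamical comparison for zero-dimensional actions of amenable groups, which gives clopen tilings for free actions. Building on this, Elek and Timár [ET3] obtained Borel tilings of all uniformly Borel amenable Følner graphs. They also proved strong almost finiteness for minimal principal amenable Cantor groupoids with an invariant measure.

These theorems are stated qualitatively. The construction in [DHZ] uses Ornstein–Weiss quasi-tilings [OW]. These need on the order of $\varepsilon^{-1}\log(1/\varepsilon)$ Følner sets, each almost invariant under its predecessors. The proof in [ET1] also passes through several nested scales. To my knowledge, no bound linear in a single scale was known, even for Cayley graphs of general amenable groups.

### New results

Say that $G$ satisfies $\mathrm H(\varepsilon,r)$ if for every finite $L\subseteq X$ there are finitely many sets $F_i$ of diameter at most $r$, and weights $w_i\ge0$, such that

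$$1_L\le\sum_i w_i1_{F_i}\le1_{B_r(L)},\qquad \sum_iw_i|\partial F_i|\le\varepsilon\sum_iw_i|F_i|. \tag{1}$$

An $(\varepsilon,r)$-tiling gives $\mathrm H(\varepsilon,r)$: take the tiles that meet $L$. The converse holds up to constants.

**Theorem A.** A locally finite graph satisfying $\mathrm H(\varepsilon,r)$ has a $(34\varepsilon,9r)$-tiling.

**Theorem B.** If an amenable definable graph has an $(\varepsilon,r)$-tiling, not assumed definable, then it has a definable $(414\varepsilon,29r)$-tiling.

The bounds in Theorem B depend neither on the degree nor on the witnesses of amenability.

**Theorem C.** There is an absolute constant $C$ with the following property. Let $G$ have degrees at most $d$, where $d\ge2$, and let $0<\varepsilon,\delta\le1$. Put

$$R=\big\lceil C\big(a(\varepsilon/d)+d^2\rho(\varepsilon)/\varepsilon\big)\big\rceil,\qquad R'=2R+a\big(\delta/(9dR)\big).$$

1. If $R<\infty$, then $G$ has a $(C\varepsilon,R)$-tiling.
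2. If also $R'<\infty$ and $G$ is countable, then $G$ has a random $(C\varepsilon,R')$-tiling in which each vertex is a boundary vertex with probability at most $\delta$.
3. If $G$ is definable, amenable and Følner, then the tiling in part 1 can be taken definable. A random tiling as in part 2 can be taken uniform on a finite list of definable tilings.
4. $G$ is almost finite if and only if it is Følner and, for every $\tau>0$, there are $\sigma>0$ and $r$ such that every $\sigma$-Følner set $S$ has a partition into sets $F_i$ of diameter at most $r$ with $\sum_i|\partial F_i|\le\tau|S|$.

Parts 1 and 2 are a quantitative form of the hard direction of the main theorem of [ET1]. Part 3 does the same for the Borel theorem of [ET3], and its clopen case needs no minimality. Part 4 says exactly how much of Property A is needed for tiling.

Let $\Gamma$ be generated by a finite set $\Sigma$. The Schreier graph of an action has one edge $\{x,sx\}$ for each pair $(x,s)$ with $s\in\Sigma$. The Cayley graph is the case of left multiplication.

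**Theorem D.** Let $\Gamma$ be amenable, and let $F\subseteq\Gamma$ be any $\varepsilon$-Følner set of diameter at most $r$.

1. Every free action of $\Gamma$, in any of the three settings, has a definable $(92\varepsilon,25r)$-tiling whose tiles have at most $92|F|$ points.
2. The Cayley graph has an invariant random tiling with these bounds, in which each vertex is a boundary vertex with probability at most $92\varepsilon$.
3. Every Schreier graph of $\Gamma$ has a $(34\varepsilon,9r)$-tiling. Every Borel action, free or not, has a Borel $(C\varepsilon,Cr)$-tiling, with $C$ absolute.

Every tile is itself a Følner set. So parts 1 and 2 are optimal up to the constants, in both size and diameter, for every amenable group.

**Theorem E.** Let $G$ be a definable graph with $\sup_x\log|B_n(x)|=o(n)$. Then $G$ is strongly almost finite, witnessed by finite lists of definable tilings all of whose tiles are *connected*.

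Connected Følner tilings were known for Cayley graphs of residually finite amenable groups [NP].

Question 1 of [ET1] asks whether a minimal étale groupoid is almost finite whenever all its orbit graphs are strongly almost finite. The answer is no.

**Theorem F.** There is a minimal action of a finitely generated group on the Cantor set, with clopen fixed point sets, such that:

1. every orbit graph is a strongly almost finite tree;
2. there is no clopen $(\varepsilon,r)$-tiling with $\varepsilon<1/2$, so the associated principal étale groupoid is not almost finite;
3. some vertex lies in no connected $\varepsilon$-Følner set with $\varepsilon<1/2$.

Thus amenability in Theorem B cannot be replaced by Property A of the orbits. Also, Theorem E does not extend to all strongly almost finite graphs. I do not know whether it extends to all amenable groups, and I do not claim that the radii in Theorem C are optimal.

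**Sources of ideas.** The uncrossing in Lemma 3 is familiar from min-max graph partitioning [BFK]. Rounding on a forest goes back to [LST]. Lemma 5 adapts the greedy set cover algorithm. The first half of the proof of Theorem E is ball carving, as in the Følner layerings of [GMRS]. We do not use the comparison theorem of [GL]; Lemma 2 takes its place.

## 2. Local constructions and rounding

For every $R$, a definable graph has a definable finite colouring in which distinct points at distance at most $R$ get different colours. This follows from [KST] in the Borel case and from compactness in the clopen case.

All our definable families consist of sets of bounded diameter, and all our definable functions take finitely many values. They are read off from bounded neighbourhoods decorated with such colourings. We use two standard principles.

- *Local choice.* Suppose each member of a definable family admits an object specified by conditions on a bounded neighbourhood. Then the objects can be chosen definably, by fixing one choice for each of the finitely many coloured neighbourhood types.
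- *Visiting.* A definable family splits into finitely many definable subfamilies, each consisting of sets far apart from one another. Consider a procedure that visits each member once, and reads and changes data only nearby. It can be run definably in finitely many rounds, with the same outcome as a sequential run.

The first lemma is essentially [ET2, Lemma 2.2].

**Lemma 1.** Let $G$ be definable and amenable. For all $R$ and $\eta>0$ there are definable partitions $\mathcal Q_1,\dots,\mathcal Q_n$ of $X$ into sets of bounded diameter such that each $R$-ball lies in one part of $\mathcal Q_i$ for at least $(1-\eta)n$ indices $i$.

*Proof.* After a small perturbation, all values of $p_x$ are multiples of some $1/N$. Put $W_x=\{(z,j):1\le j\le Np_x(z)\}$. Take a definable finite colouring that is injective on $\operatorname{supp}p_x\cup\operatorname{supp}p_y$ whenever $x,y$ are equal or adjacent.

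Each linear order of the pairs (colour, $j$) defines a partition: $x$ and $y$ are together if $W_x$ and $W_y$ have the same first element. An edge $xy$ is cut for a proportion $|W_x\triangle W_y|/|W_x\cup W_y|\le\|p_x-p_y\|_1$ of the orders. Now take a union bound over the edges of an $R$-ball. ∎

**Lemma 2 (rounding).** Let $\mathcal A\sqcup\mathcal K$ be a family of pairwise disjoint nonempty sets of bounded diameter. Let $H$ be a simple bipartite graph between $\mathcal A$ and $\mathcal K$ that joins only sets at bounded distance. Let $u:\mathcal A\to[0,\infty)$ and $c:\mathcal K\to[0,\infty)$ satisfy

$$u(\mathcal S)\le c(N_H(\mathcal S))\quad\text{for all finite }\mathcal S\subseteq\mathcal A. \tag{2}$$

Then $\mathcal A\sqcup\mathcal K$ has a partition into *clusters* $\mathcal C$, each spanned by a subtree of $H$ of diameter at most $4$, such that

$$u(\mathcal C\cap\mathcal A)\le\kappa\, c(\mathcal C\cap\mathcal K)$$

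with $\kappa=2$. If $G$ is definable and amenable and the data are definable, the partition can be taken definable with $\kappa=4$.

*Proof.* For $f:E(H)\to[0,\infty)$, let $f(v)$ be the sum of $f$ over the edges at the node $v$. Call $f$ a *flow* if $f(K)\le c(K)$ for all $K\in\mathcal K$.

*Step 1: from an oriented flow to clusters.* Suppose $f$ is a flow with $f(A)\ge\lambda u(A)$ for all $A\in\mathcal A$. Suppose its support is oriented so that each $K$ has outdegree at most $1$ and each $A$ has outdegree at most $q$.

If some outgoing edge $A\to K$ carries at least $f(A)/(q+1)$, attach $A$ to one such $K$. Otherwise call $A$ a *host*, and attach to it every $K$ with $K\to A$.

Each node is attached to at most one other node, and hosts are attached to none. The longest possible chain of attachments is: non-host, member of $\mathcal K$, host. So the attachments form trees of diameter at most $4$. These are the clusters.

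Every $A$ sends at least $f(A)/(q+1)$ to members of its own cluster. For a host, this holds because its outgoing edges carry at most $qf(A)/(q+1)$ in total. Hence the conclusion holds with $\kappa=(q+1)/\lambda$.

*Step 2: the general case.* By (2), the max-flow min-cut theorem and compactness, the flows with $f(A)=u(A)$ for all $A$ form a nonempty compact convex set. Take an extreme point. Its support contains no cycle, since along a cycle we could alternately add and subtract a small amount, in either direction. Orient each tree of the support towards a root. Step 1 applies with $q=\lambda=1$.

*Step 3: the definable case.* Choose a point in each node and apply Lemma 1. We obtain finitely many definable partitions of the nodes into parts of size at most some $k$. Each node has all its $H$-neighbours in its own part for at least $9/10$ of the partitions.

Within each part, use (2) to choose a flow with $f(A)=u(A)$ for every $A$ whose neighbours all lie in that part. Averaging over the partitions gives a definable flow $f$ with $f(A)\ge\frac9{10}u(A)$.

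Visit each cycle of $H$ of length at most $k$. If $f$ is positive on all its edges, alternately add and subtract a constant until one edge becomes zero. This preserves all the sums $f(v)$ and never enlarges the support. At the end, the support induces a forest on every part of every partition.

Orient each of these finite forests with outdegrees at most $1$. Let $\theta(v,w)$ be the proportion of partitions for which the edge $vw$ is oriented from $v$ to $w$. Then

$$\sum_w\theta(v,w)\le1,\qquad \theta(v,w)+\theta(w,v)\ge\tfrac9{10}\ \text{ on the support of } f.$$

Orient a support edge $K\to A$ if $\theta(K,A)>1/2$, and $A\to K$ otherwise. In the second case $\theta(A,K)\ge2/5$. So each $K$ has outdegree at most $1$ and each $A$ has outdegree at most $2$. Step 1 gives $\kappa=10/3\le4$. ∎

## 3. Proof of Theorem A

Fix $h>0$ and put $\pi(S)=|\partial S|+h|S|$. Call a nonempty finite set $F$ *$h$-tight* if

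$$|\partial F|-h|F|\le|\partial F'|-h|F'|\quad\text{for all }F'\subseteq F.$$

Taking $F'=\emptyset$ shows that $\pi(F)\le2h|F|$.

**Lemma 3 (cores).**

1. If $F$ is $h$-tight and $S$ is finite, then $\pi(S\setminus F)\le\pi(S)$.
2. Let $\mathcal F$ be a family of $h$-tight sets of diameter at most $r$. There is a disjoint family $\mathcal K$ of *cores* with the following properties. Each core $K$ is a subset of some $F\in\mathcal F$ with $|K|\ge|F|/2$, and $|\partial K|\le3h|K|$. The union $Z$ of the cores is a union of members of $\mathcal F$, and contains at least half of every member of $\mathcal F$. If $\mathcal F$ is definable, so is $\mathcal K$.

*Proof.* Checking each edge gives

$$|\partial(S\setminus F)|+|\partial(F\setminus S)|\le|\partial S|+|\partial F|.$$

Tightness gives $|\partial F|-|\partial(F\setminus S)|\le h|S\cap F|$. Together these prove part 1.

For part 2, visit the members of $\mathcal F$. Accept $F$ if the set $K$ of its points outside all previously accepted sets has $|K|\ge|F|/2$. In that case make $K$ a core. Only finitely many members of $\mathcal F$ meet $F$, so part 1 gives

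$$\pi(K)\le\pi(F)\le2h|F|\le4h|K|.$$

A rejected set is already more than half covered. ∎

For a partition $\mathcal P$ of $X$, let $b(v)$ be the number of edges at $v$ that $\mathcal P$ cuts. We call $b$ the *cut degree* of $\mathcal P$.

**Lemma 4 (assembly).** Let $\mathcal K$ be a disjoint family of $\alpha$-Følner sets with union $Z$, and let $\mathcal P$ be a partition of $X$. Suppose all members of both have diameter at most $r$. Suppose that for some $s\ge1$,

$$b(L)\le\beta|Z\cap B_s(L)|\quad\text{for all finite }L.$$

Then $G$ has an $(\alpha+\kappa(\alpha+\beta),\,5r+4s)$-tiling with $\kappa=2$. For definable data on an amenable definable graph, it has a definable such tiling with $\kappa=4$.

*Proof.* Let $\mathcal A$ consist of the nonempty sets $P\setminus Z$ with $P\in\mathcal P$. Join $A\in\mathcal A$ to $K\in\mathcal K$ if their distance is at most $s$.

An edge leaving $A$ is cut by $\mathcal P$ or ends in $Z$. So for finite $\mathcal S\subseteq\mathcal A$ with union $L$,

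$$\sum_{A\in\mathcal S}|\partial A|\le b(L)+e(L,Z)\le(\beta+\alpha)\sum_{K\in N_H(\mathcal S)}|K|. \tag{3}$$

Apply Lemma 2 with $u(A)=|\partial A|$ and $c(K)=(\alpha+\beta)|K|$. The union $T$ of a cluster has diameter at most $5r+4s$. Summing over the cluster,

$$|\partial T|\le\sum|\partial K|+\sum|\partial A|\le(\alpha+\kappa(\alpha+\beta))|T|.\qquad∎$$

**Proof of Theorem A.** We may assume $G$ is connected, hence countable.

*The cores.* Put $h=2\varepsilon$ and apply Lemma 3 to all $h$-tight sets of diameter at most $r$. The cores are $6\varepsilon$-Følner.

Let $S$ have diameter at most $r$, and let $F\subseteq S$ minimize $|\partial F|-h|F|$. Then $F$ is empty or tight, and $-h|F|\le|\partial S|-h|S|$. Therefore

$$|S\cap Z|\ge\frac{|F|}2\ge\frac12\Big(|S|-\frac{|\partial S|}{2\varepsilon}\Big).$$

Apply this to the sets in (1). For every finite $L$ we get

$$|Z\cap B_r(L)|\ge\sum_iw_i|F_i\cap Z|\ge\frac14\sum_iw_i|F_i|\ge\frac{|L|}4. \tag{4}$$

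*The partition.* Let $W$ be finite. Among partitions of $X$ into sets of diameter at most $r$, choose one with the fewest cut edges having an endpoint in $W$.

Let $F\subseteq W$ have diameter at most $r$. Make $F$ a new part, removing its points from the old parts. This affects only edges with an endpoint in $F$, and exactly $|\partial F|$ of those are now cut. By minimality, at most $|\partial F|$ of them were cut before. Hence

$$b(F)\le2|\partial F|.$$

Let $W$ increase to $X$ and pass to a limit by compactness. We obtain a partition for which this inequality holds for every $F$ of diameter at most $r$. By (1) and (4),

$$b(L)\le\sum_iw_ib(F_i)\le2\varepsilon\sum_iw_i|F_i|\le8\varepsilon|Z\cap B_r(L)|.$$

Lemma 4, with $\alpha=6\varepsilon$, $\beta=8\varepsilon$, $s=r$ and $\kappa=2$, gives a $(34\varepsilon,9r)$-tiling. ∎

## 4. Proof of Theorem B

The minimizing partition above need not be definable. We replace it by a greedy one.

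**Lemma 5.** Let $\mathcal F$ be a definable family of sets of diameter at most $r$ in a definable graph. Let $w_F\ge0$ satisfy $\sum_Fw_F1_F=1$. Let $m:X\to(0,\infty)$ be definable, with

$$m(v)\ge\sum_{F\ni v}w_F\,e(\{v\},X\setminus F).$$

Then there is a definable partition of $X$ with $b(L)\le8m(B_{4r}(L))$ for all finite $L$. Each part is a member of $\mathcal F$ minus finitely many other members.

*Proof.* We keep a set $U$ of unassigned vertices, initially $U_0=X$. In pass $j=0,1,\dots$ we visit each $F\in\mathcal F$ and put $M=F\cap U$. If $M\ne\emptyset$ and

$$e(M,U\setminus M)\le2^jm(M),$$

we make $M$ a part and remove it from $U$. Let $U_{j+1}$ be the set left after pass $j$. It is empty once $2^j\min m$ exceeds the maximal degree.

Every $F\in\mathcal F$ satisfies

$$2^jm(F\cap U_{j+1})\le e(F\cap U_j,X\setminus F).$$

Indeed, either the left side is zero, or $F$ failed the test with $F\cap U_{j+1}\subseteq M\subseteq F\cap U_j$. Multiply by $w_F$ and sum over the sets $F$ meeting $L$. This gives

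$$2^jm(L\cap U_{j+1})\le m(B_r(L)\cap U_j).$$

Applying this twice, $m(L\cap U_j)\le2^{3-2j}m(B_{2r}(L))$ for $j\ge2$.

Put $p(v)=2^jm(v)$ if $v$ is removed in pass $j$. Then

$$p(L)=m(L)+\sum_{j\ge1}2^{j-1}m(L\cap U_j)\le\Big(2+\sum_{j\ge2}2^{2-j}\Big)m(B_{2r}(L))=4m(B_{2r}(L)).$$

Charge each cut edge to the earlier of the two parts it joins. A part $M$ is charged at most $p(M)$ times. If the edge has an endpoint in $L$, then $M\subseteq B_{r+1}(L)$. Hence $b(L)\le2p(B_{r+1}(L))\le8m(B_{4r}(L))$. ∎

**Proof of Theorem B.** Let $d$ bound the degrees. Take $\mathcal Q_1,\dots,\mathcal Q_n$ from Lemma 1, with radius $r$ and $\eta=\varepsilon/d$.

Since an $(\varepsilon,r)$-tiling exists, each part $Q\in\mathcal Q_i$ can be covered by disjoint $\varepsilon$-Følner subsets of $B_r(Q)$ of diameter at most $r$. Choose such a cover locally and intersect its members with $Q$. Doing so for all $Q\in\mathcal Q_i$ gives a definable partition $\mathcal P_i$, with cut degree $b_i$.

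If $B_r(v)$ lies in one part of $\mathcal Q_i$, then the $\mathcal P_i$-part of $v$ is an entire $\varepsilon$-Follower set of the chosen cover. The vertices of $L$ with this property therefore contribute at most $\varepsilon|B_r(L)|$ to $b_i(L)$. Every other vertex contributes at most $d$. So $m=\varepsilon+\frac1n\sum_ib_i$ satisfies

$$m(L)\le\varepsilon|L|+\varepsilon|B_r(L)|+d\eta|L|\le3\varepsilon|B_r(L)|.$$

Apply Lemma 5 to the parts of all the $\mathcal P_i$, each occurrence having weight $1/n$. Take the cores from the proof of Theorem A. They are definable, and they satisfy (4) because $\mathrm H(\varepsilon,r)$ holds. Then

$$b(L)\le24\varepsilon|B_{5r}(L)|\le96\varepsilon|Z\cap B_{6r}(L)|.$$

Lemma 4, with $\alpha=6\varepsilon$, $\beta=96\varepsilon$, $s=6r$ and $\kappa=4$, gives a definable $(414\varepsilon,29r)$-tiling. ∎

## 5. Proof of Theorem C

We need a quantitative form of [ET1, Proposition 4.1].

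**Lemma 6.** Let $G$ have degrees at most $d$, where $d\ge2$. Let $0<\varepsilon\le1$ and $\rho=\rho(\varepsilon)<\infty$. Every nonempty finite $L$ is contained in a $2\varepsilon$-Følner set lying within distance $14d^2\rho/\varepsilon$ of $L$.

*Proof.* A ball of radius $j$ has at most $d^{j+1}$ points. Suppose $d^{\rho+1}<1/\varepsilon$. Then an $\varepsilon$-Følner subset of a $\rho$-ball has empty boundary. So every $\rho$-ball is a whole component, and $B_\rho(L)$ works.

Otherwise put $t=\lceil(2d/\varepsilon)(3\rho+3)\ln d\rceil$, so that $t+\rho\le14d^2\rho/\varepsilon$. If some $B_j(L)$ with $j<t$ is $\varepsilon$-Følner, we are done. If not, then

$$|B_t(L)|\ge(1+\varepsilon/d)^t|L|\ge d^{3\rho+3}|L|\ge d^{2\rho+2}|L|/\varepsilon.$$

So $B_t(L)$ contains at least $d|L|/\varepsilon$ points at pairwise distance greater than $2\rho$. Choose an $\varepsilon$-Følner set in the $\rho$-ball around each, and let $W$ be their union. Then $|\partial(L\cup W)|\le d|L|+\varepsilon|W|\le2\varepsilon|W|$, so $L\cup W$ works. ∎

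**Part 1.** Given $L$, take the set $S\supseteq L$ from Lemma 6. By the definition of $a(\varepsilon/d)$, some partition of $S$ into sets $F_i$ of diameter at most $a(\varepsilon/d)$ cuts at most $\varepsilon|S|/2$ edges inside $S$. Thus

$$\sum_i|\partial F_i|\le|\partial S|+\varepsilon|S|\le3\varepsilon|S|.$$

So $\mathrm H(3\varepsilon,r)$ holds with $r=\max\{a(\varepsilon/d),\lceil14d^2\rho(\varepsilon)/\varepsilon\rceil\}$. Apply Theorem A.

**Part 2.** Put $\eta=\delta/(9dR)$, and choose a root in each tile from part 1. Take a random partition into sets of diameter at most $a(\eta)$ that cuts each edge with probability at most $3\eta$. Merge the tiles whose roots lie in the same part.

The merged sets are $C\varepsilon$-Følner and have diameter at most $R'$. Roots of adjacent tiles are at distance at most $2R+1$. So a vertex is a boundary vertex with probability at most $3\eta d(2R+1)\le\delta$.

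**Part 3.** Theorem B makes the tiling in part 1 definable, after increasing $C$. It remains to make the random partition in part 2 uniform on a finite list of definable partitions.

By Lemma 1, take $\mathcal Q_1,\dots,\mathcal Q_n$ cutting each edge at most $\eta n$ times, with parts of size at most some $k$. On each part $Q$, the definition of $a(\eta)$ gives a random partition of $Q$. Approximate its law by rational weights with a common denominator $N=N(k,\eta)$. This gives a list of $N$ partitions of $Q$, into sets of diameter at most $a(\eta)$, that cuts each edge inside $Q$ at most $2\eta N$ times.

Choose these lists locally. We obtain $nN$ definable partitions of $X$ that cut each edge with frequency at most $3\eta$.

**Part 4.** Assume the stated conditions and fix $\tau$. By Lemma 6, every nonempty finite $L$ lies in a $\sigma$-Følner set within a uniformly bounded distance of $L$. Partitioning this set verifies $\mathrm H(\tau,r')$ for some $r'$. Theorem A then shows that $G$ is almost finite.

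Conversely, an almost finite graph is clearly Følner. Intersect a $(\tau/2,r)$-tiling with a $\sigma$-Følner set $S$. The tiles contained in $S$ contribute at most $\tau|S|/2$ to $\sum_i|\partial F_i|$. Every other point of $S$ is within distance $r$ of the inner endpoint of an edge of $\partial S$. These points contribute at most $d^{r+2}\sigma|S|$. So $\sigma=\tau/(2d^{r+2})$ works. ∎

## 6. Proof of Theorem D

Schreier graphs of $\Gamma$ are amenable in our sense. Indeed, take $p_x=|\Phi|^{-1}\sum_{g\in\Phi}\delta_{gx}$, where $\Phi$ is almost invariant under right multiplication by $\Sigma$.

**Part 1.** Put $h=\varepsilon$. Let $F_0$ minimize $|\partial F_0|-\varepsilon|F_0|$ among the nonempty subsets of $F$. The minimum is at most $0$, so $F_0$ is tight. By freeness, so are all the sets $F_0x$.

Apply Lemma 3 to these sets. The cores satisfy

$$|F_0|/2\le|K|\le|F_0|,\qquad|\partial K|\le3\varepsilon|K|.$$

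Every point lies in $F_0x$ for exactly $|F_0|$ values of $x$. Summing $|F_0x\cap Z|\ge|F_0|/2$ over $x\in F_0^{-1}L$ gives $|Z\cap B_r(L)|\ge|L|/2$.

Apply Lemma 5 to the same sets, with weight $1/|F_0|$ for each $x$ and with $m\equiv\varepsilon\ge|\partial F_0|/|F_0|$. This gives a partition $\mathcal P$ with

$$b(L)\le8\varepsilon|B_{4r}(L)|\le16\varepsilon|Z\cap B_{5r}(L)|.$$

Define $\mathcal A$ and $H$ as in Lemma 4, with $s=5r$. Each $A\in\mathcal A$ is a translate of $F_0$ minus finitely many other translates. So $\pi(A)\le2\varepsilon|F_0|$ by Lemma 3. By (3) and the bound $\varepsilon|L|\le2\varepsilon|Z\cap B_r(L)|$, condition (2) holds for

$$u(A)=\pi(A),\qquad c(K)=(16+3+2)\varepsilon|K|.$$

Lemma 2 gives definable clusters with $\sum\pi(A)\le84\varepsilon\sum|K|$. Their unions have diameter at most $25r$. Every cluster contains a core, since $\pi(A)>0$.

Within each cluster, hand out the sets $A$ one at a time. Give each to a core $K$ whose load so far, measured by $\pi$, is at most $84\varepsilon|K|$. Such a core exists by the cluster inequality. The final load of $K$ is at most $84\varepsilon|K|+2\varepsilon|F_0|\le88\varepsilon|K|$.

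Let $T$ be the union of $K$ and the sets given to it. Then

$$|\partial T|+\varepsilon|T|=\pi(T)\le92\varepsilon|K|.$$

So $T$ is $92\varepsilon$-Følner and $|T|\le92|F|$.

**Part 2.** The tilings of $\Gamma$ with these bounds form a nonempty compact set, invariant under right translations. By amenability it carries an invariant probability measure.

Let each vertex $v$ distribute the mass $b(v)$ equally over its tile $T_v$. By invariance, the expected mass sent by a vertex equals the expected mass it receives. Hence

$$\mathbb P(b(v)>0)\le\mathbb E\,b(v)=\mathbb E\,\frac{|\partial T_v|}{|T_v|}\le92\varepsilon.$$

**Part 3.** Put $f_x=|F|^{-1}\sum_{g\in F}\delta_{gx}$. Then $\sum_xf_x=1$, and each $f_x$ has total mass $1$ and support of diameter at most $r$. By the triangle inequality,

$$\sum_{y}\sum_{s\in\Sigma}|f_x(y)-f_x(sy)|\le|\partial F|/|F|\le\varepsilon.$$

For $x\in F^{-1}L$, write $f_x$ as a weighted sum of the indicators of its superlevel sets. The weighted sum of their boundary sizes is the left side above. Together these sets satisfy (1). Apply Theorems A and B. ∎

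## 7. Proof of Theorem E

*Amenability.* Let $\nu_j^x$ be the uniform measure on $B_j(x)$. For adjacent $x,y$, both $\nu_j^x$ and $\nu_j^y$ are at least $1/|B_{j+1}(x)|$ on $B_{j-1}(x)$. Hence

$$\|\nu_j^x-\nu_j^y\|_1\le2\ln\big(|B_{j+1}(x)|/|B_{j-1}(x)|\big).$$

Averaging over $1\le j\le n$ gives variation at most $4n^{-1}\ln|B_{n+1}(x)|$, which tends to $0$ uniformly. So $G$ is amenable.

*Layers.* Fix $\varepsilon>0$, put $\tau=\varepsilon/5$, and let $d$ bound the degrees. Choose $n$ with $|B_n(x)|<(1+\tau/d)^n$ for all $x$.

Start with $U=X$ and make $n$ passes. Each pass visits all balls $B_t(x)$ with $t<n$. A visit removes from $U$ every component $M$ of $G[B_t(x)\cap U]$ that satisfies $e(M,U\setminus M)\le\tau|M|$. Let $U_j$ be the set left after $j$ passes.

Suppose $x\in U_n$, and put $S_t=B_t(x)\cap U_{n-t}$. These sets increase with $t$. When $B_t(x)$ was visited in pass $n-t$, the components that were not removed covered $S_t$. They sent more than $\tau|S_t|$ edges into $S_{t+1}\setminus S_t$. So $|S_{t+1}|\ge(1+\tau/d)|S_t|$ for all $t<n$, contradicting the choice of $n$.

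Hence $U_n=\emptyset$. The rounds of the procedure give definable families $\mathcal M_1,\dots,\mathcal M_N$ of connected sets that together partition $X$. Members of one family are not adjacent. Each member $M$ has at most $\tau|M|$ edges to later families.

*Merging.* Let $Z_i$ be the union of the first $i$ families. We construct a definable partition of $Z_i$ into connected sets $T$ of bounded diameter with

$$|\partial T|+4e(T,X\setminus Z_i)\le\varepsilon|T|. \tag{5}$$

For $i=0$ there is nothing to do. Given such a partition $\mathcal K$ of $Z_i$, put $\mathcal A=\mathcal M_{i+1}$ and let $H$ be adjacency in $G$. Condition (2) holds for

$$u(M)=e(M,Z_i),\qquad c(T)=e(T,Z_{i+1}\setminus Z_i).$$

The function $D(S)=|\partial S|+4e(S,X\setminus Z_{i+1})-\varepsilon|S|$ is subadditive on disjoint subsets of $Z_{i+1}$. By (5), $D(T)\le-4c(T)$ for $T\in\mathcal K$. Since $5\tau=\varepsilon$, we have $D(M)\le u(M)$ for $M\in\mathcal A$.

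So the union of each cluster from Lemma 2 is connected and has $D\le0$. This is (5) for $i+1$. At $i=N$ we have a definable tiling by connected $\varepsilon$-Følner sets of bounded diameter.

Finally, randomize as in parts 2 and 3 of Theorem C, and split each merged set into its components. Each component is a union of the original tiles, so it is $\varepsilon$-Følner. The splitting cuts no further edge. ∎

## 8. Proof of Theorem F

**The tree.** Let $\Lambda$ be the free product of three groups of order two. Let $M_1$ be its $3$-regular Cayley tree, here with edges $\{g,gs\}$ coloured by the generator $s$. We construct trees $M_1\subset M_2\subset\cdots$ and finite index normal subgroups $\Lambda=\Lambda_1>\Lambda_2>\cdots$. Each $M_n$ consists of $M_1$ with finite trees attached.

Given $M_n$ and $\Lambda_n$, let $I_n=[\Lambda:\Lambda_n]$. Let $x_n$ be a shortest nontrivial element of $\Lambda_n$, and let $\ell_n$ be its length. By pigeonhole, $\ell_n\le I_n$. Let $H_n$ be the ball $\{g\in\Lambda:|g|\le\ell_n\}$ together with everything attached to it in $M_n$. Put $D_n=2^{n+2}|H_n|$.

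Choose $g_n\in\Lambda_n$ with $|g_n|\ge D_n$. By residual finiteness, choose $\Lambda_{n+1}<\Lambda_n$ with $\ell_{n+1}>2|g_n|$. Put $N_n=g_n\Lambda_{n+1}\subseteq\Lambda_n\setminus\Lambda_{n+1}$. The points of $N_n\cup\{1\}$ are at pairwise distance at least $D_n$.

To form $M_{n+1}$, attach a new copy of $H_n$ at each $g\in N_n$. The attaching edge is called a *bridge*, and is directed from the copy of $x_n$ to $g$. Let $M=\bigcup_nM_n$.

Every vertex of $M$ is a copy of an element of $\Lambda$. Label it by the image of this element in $\varprojlim\Lambda/\Lambda_n$. Since $\ell_n\to\infty$, the group $\Lambda$ embeds in this inverse limit.

The components left after deleting the bridges are called *sheets*. The base sheet $M_1$ has level $\infty$, and the copies of the ball of radius $\ell_n$ have level $n$. Each sheet has at most one outgoing bridge, which leads to a higher level. Each vertex meets at most one bridge, because the $N_j$ are disjoint and $x_n\notin N_j$ for $j<n$. We record three facts.

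**(a)** The ball of radius $\ell_n-1$ about $1$ in $M$ is reproduced, with its labels, in every copy of $H_n$. This holds because $N_m\subseteq\Lambda_n\setminus\{1\}$ for $m\ge n$.

**(b)** For each $n$, every vertex is within a bounded distance of a copy of $H_n$. Indeed, consider the base sheet, or a sheet of level $m>n$ with $\ell_m\ge I_{n+1}$. Each of its vertices is within $2I_{n+1}$ of a point of $N_n$ in that sheet. Every other vertex lies in a copy of one of finitely many $H_m$ attached to such a sheet.

**(c)** In a sheet of finite level $n$, the outgoing bridge is at distance at least $D_j$ from every bridge coming from level $j$. This holds because $x_n^{-1}N_j=N_j$ for $j<n$.

**The action.** Let $Y$ be the closure of $\{(M,v):v\in M\}$ in the space of rooted decorated trees. Two rooted trees are close if large balls about the roots agree, with labels compared modulo $\Lambda_k$ for large $k$. The space $Y$ is compact, metrizable and zero-dimensional.

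Four involutions act on $Y$. They move the root along the edge of a given colour, or along the bridge, and fix the root if that edge is absent. By (a) and (b), every ball of $M$ recurs within a bounded distance of every vertex. So the action is minimal.

No tree in $Y$ has an infinite backward chain of sheets $S_0\leftarrow S_1\leftarrow S_2\leftarrow\cdots$. Otherwise, for every $k$, a finite subtree joining $S_0,\dots,S_k$ occurs in $M$. There $S_2$ has level at least $k-1$. By (c), the two bridges of the chain at $S_1$ would be arbitrarily far apart.

It follows that no tree in $Y$ has a nontrivial automorphism preserving the decorations. Such an automorphism acts on the directed tree of sheets without inversions. So it fixes a sheet or translates along a line. As outdegrees are at most $1$, a periodically directed line is directed coherently, which we have just excluded. Hence it fixes a sheet. The labels on a sheet are distinct, so it fixes a vertex. The edges at each vertex have distinct types, so it is the identity.

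Therefore the orbit graph of a rooted tree in $Y$ is that tree, apart from loops. A word in the four involutions fixes a point exactly when the corresponding walk is closed, which is a clopen condition. Since $Y$ is infinite and the action is minimal, $Y$ is a Cantor set.

**Part 1.** A copy of $H_n$ has exactly one boundary edge, and $|H_n|\to\infty$. By (b), which passes to limits, every orbit graph is Følner. Trees have Property A. So every orbit graph is strongly almost finite, by Theorem C.

**Part 2.** Suppose $Y$ has a clopen $(\varepsilon,r)$-tiling. By compactness there are $R\ge r$ and $k$ such that the tile of a vertex is determined by its decorated $R$-ball, with labels modulo $\Lambda_k$. Take $n\ge k$ with $\ell_n>4R$.

The group $\Lambda_n$ acts on $M_n$ by left translations, preserving the labels modulo $\Lambda_k$. A $2R$-ball of $M_n$ contains at most one base vertex from $\Lambda_n$. Translate so that this vertex, if there is one, is $1$. The ball is then also a ball of $M$.

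Being an $(\varepsilon,r)$-tiling can be checked on $2R$-balls. So the local rule defines a $\Lambda_n$-invariant $(\varepsilon,r)$-tiling of $M_n$.

A nontrivial element of $\Lambda_n$ moves every vertex by at least $\ell_n>r$. So choosing one tile from each orbit of tiles gives a set $W$ of representatives for the orbits of vertices. Since $I_{j+1}\ge D_j$,

$$|W|=I_n\Big(1+\sum_{j<n}\frac{|H_j|}{I_{j+1}}\Big)\le2I_n.$$

Each attached vertex adds one edge to the $3$-regular base. Hence

$$\sum_{v\in W}\deg v=3I_n+2(|W|-I_n)\ge\tfrac52|W|.$$

On the other hand, each tile $T$ spans a forest, so its degree sum is at most $2|T|+|\partial T|\le(2+\varepsilon)|T|$. Thus $\varepsilon\ge1/2$.

**Part 3.** Let $T\ni1$ be a finite connected subset of $M$ with $k$ base vertices. These form a subtree of $M_1$, so $|\partial T|\ge k+2$. A closed walk around this subtree has length $2(k-1)$. Since $N_n\cup\{1\}$ is $D_n$-separated, the subtree contains at most $2k/D_n$ points of $N_n$. Therefore

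$$|T|\le k+\sum_{n\ge1}\frac{2k|H_n|}{D_n}\le2k\le2|\partial T|.\qquad∎$$
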